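\documentclass{amsart}
\usepackage[margin=.8in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A Negative Answer to Schrijver's Question on the Colin de Verdi\`ere Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Colin de Verdi\`ere number $\mu(G)$ is the largest multiplicity of the second eigenvalue among the Schr\"odinger operators on a graph $G$ which have the Strong Arnold Property.
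Schrijver asked whether this property can be removed from the definition: is $\mu(G)$ the minimum, over all graphs containing $G$ as a minor, of the unrestricted maximum multiplicity?
We show that it is not.
The same graphs answer the corresponding questions for the parameters $\nu$ and $\xi$, and for these two we show that the identity fails by a constant factor on arbitrarily large graphs.

We construct graphs whose matrices of maximum nullity must solve an equation with a triple root.
Such a root is never transversal, but it survives all small perturbations, and this is enough to carry the nullity to every graph containing ours as a minor.
\end{abstract}
\maketitle

\section{Introduction}

The Colin de Verdi\`ere number $\mu$ relates the eigenvalue multiplicities of matrices on a graph to the minors of that graph.
Its definition only admits matrices satisfying a transversality condition, the Strong Arnold Property (SAP), and this condition makes $\mu$ monotone under taking minors.
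This paper is about whether the SAP discards more matrices than monotonicity requires.

\subsection{Motivation and Existing Results}
Colin de Verdi\`ere introduced $\mu$ in \cite{CdV90}, and its positive semidefinite (PSD) counterpart $\nu$ in \cite{CdV98}.
Barioli, Fallat and Hogben \cite{BFH} introduced the version $\xi$ for arbitrary symmetric matrices.
If we omit the SAP from these definitions, we obtain maximum nullities $\M_\mu$, $\M_+$ and $\M$, which are not minor-monotone.

There is a canonical way to make a graph parameter $p$ minor-monotone, which is to replace it by its \textbf{floor}
\[
\fl{p}(G)=\min\{p(G') : G\text{ is a minor of }G'\}.
\]
This is the largest minor-monotone parameter bounded above by $p$, so
\[
\mu\le\fl{\M_\mu},\qquad \nu\le\fl{\M_+},\qquad \xi\le\fl{\M}.
\]
Schrijver asked whether the first inequality is always an equality.
The question is recorded among the open problems in \cite{CdV98}, together with the same question for $\nu$ and its variants.
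Floors of maximum nullities were later studied by Barioli et al.\ \cite{Param}.
A positive answer would describe $\mu$ with no reference to transversality.

Equality is known in several cases.
It holds for graphs with $\mu=3$, because a planar graph is a minor of a 3-connected planar graph, and these have $\M_\mu\le3$ \cite{vdH}.
It also holds whenever the SAP is automatic.
Schrijver and Sevenster \cite{SS} proved that this is the case for $\mu$ on 4-connected linklessly embeddable graphs, and Lin \cite{Lin} gave a combinatorial sufficient condition which applies to all three parameters.
We know of no earlier graph for which any of the three inequalities was shown to be strict.

\subsection{Our Contributions}
We construct graphs for which all three inequalities are strict.
For $\nu$ and $\xi$, the gap is linear in the number of vertices.

Our lower bounds on the floors use a topological substitute for the SAP, which we call stability.
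It is a form of Colin de Verdi\`ere's weak Arnold hypothesis \cite{CdV88}.
The usual proof of minor-monotonicity simulates a contraction by a very large edge weight \cite{CdV90,CdV98,HLS}, and we show that it works for stable matrices too.

The main task is then to find a graph which has a stable matrix of some nullity, while \emph{every} matrix of that nullity fails the SAP.
We do this by encoding the equation $z^3=0$ in a graph.
Encoding equations in configurations goes back to von Staudt and Mn\"ev \cite{Mnev}, and Kapovich and Millson \cite{KM} gave a version which preserves multiplicities.
Our encoding has two further requirements.
It must have no redundant equations, since these would destroy stability, and it must respect the sign condition in the definition of $\mu$.
We handle the signs with the Gram labelings of Kotlov, Lov\'asz and Vempala \cite{KLV}.
To get a linear gap, we replace scalars by matrices and allow errors of small rank, as K\"uhne and Yashfe \cite{KY} do for matroids.

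\section{Preliminaries}
\subsection{Matrices Described by a Graph}
Graphs are finite and simple.
We write $\Sym(V)$ for the real symmetric matrices indexed by $V$, and we use the Frobenius inner product and norm.
For a graph $G$ on $V$, let $\cS(G)$ be the set of $A\in\Sym(V)$ such that, for $u\ne v$, we have $A_{uv}\neq0$ exactly when $uv$ is an edge.

\begin{definition}[Strong Arnold Property]
A matrix $A\in\cS(G)$ has the \textbf{SAP} if there is no nonzero $\Omega\in\Sym(V)$ which satisfies $A\Omega=0$ and vanishes on the diagonal and on the edges of $G$.
\end{definition}

\begin{definition}[Nullity Parameters]
We let $\M(G)$ be the largest nullity of a matrix in $\cS(G)$, and $\M_+(G)$ the largest nullity of a PSD matrix in $\cS(G)$.
We let $\M_\mu(G)$ be the largest nullity of a matrix in $\cS(G)$ with nonpositive off-diagonal entries and exactly one negative eigenvalue.
Requiring the SAP in these three definitions gives $\xi(G)$, $\nu(G)$ and $\mu(G)$, respectively.
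\end{definition}
In particular, $\mu\le\xi$ and $\nu\le\xi$.

\subsection{Stable Matrices}
If the principal submatrix $A[W]$ is invertible, we write $A/W\in\Sym(V\setminus W)$ for its Schur complement.
The matrix $A$ is congruent to $A[W]\oplus A/W$, so it has nullity $|V\setminus W|$ exactly when $A/W=0$.

\begin{definition}[Stable Matrix]\label{def:stable}
Let $A\in\cS(G)$ and $W\subseteq V$ satisfy $A/W=0$, and put $F(N)=N/W$.
We call $A$ \textbf{stable} (with respect to $W$) if the following holds.
For every neighborhood $\mathcal U$ of $A$ in $\cS(G)$ on which $F$ is defined, there is $\delta>0$ such that every continuous map $\tilde F:\mathcal U\to\Sym(V\setminus W)$ with $\sup_{\mathcal U}\|\tilde F-F\|<\delta$ has a zero.
\end{definition}
For comparison, the SAP says that the derivative of $F|_{\cS(G)}$ at $A$ is surjective.

\subsection{An Example}
The difference between the two conditions is visible in the system
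\[
x+y=1,\qquad 2x^3+6xy^2=1.
\]
Eliminating $y$ gives $(2x-1)^3=0$.
The Jacobian is singular at the only solution, $x=y=\frac12$, but every small perturbation of the system has a nearby solution, because the cubic changes sign.
The coefficients and the solution are positive, which will let us meet the sign condition for $\mu$.
Our graphs encode a matrix version of this system.

\section{Results}
\subsection{Schrijver's Question}
Our main theorem separates all three parameters from the corresponding floors.
\begin{thm}\label{thm:main}
For every sufficiently large $k$, there is a connected graph $G$ with
\[
\max\{\mu(G),\nu(G)\}\le\xi(G)<k=\fl{\M_\mu}(G)=\fl{\M_+}(G)=\fl{\M}(G).
\]
\end{thm}
The lower bounds on the floors come from a general statement about stable matrices.
\begin{thm}\label{thm:lift}
Let $A\in\cS(G)$ be stable, and let $G$ be a minor of $G'$.
Then some $A'\in\cS(G')$ has the same nullity and the same number of negative eigenvalues as $A$.
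If the off-diagonal entries of $A$ are nonpositive, then those of $A'$ can be taken nonpositive too.
\end{thm}

\subsection{A Constant Factor Gap}
For $\nu$ and $\xi$, the identity does not even hold asymptotically.
\begin{thm}\label{thm:gap}
There are constants $k,\ell,c>0$ such that for every $r\ge1$, some connected graph $G_r$ on $(k+\ell)r$ vertices satisfies
\[
\nu(G_r)\le\xi(G_r)<(k-c)r,\qquad \fl{\M_+}(G_r)=\fl{\M}(G_r)=kr.
\]
\end{thm}

\subsection{Other Eigenvalues and Hermitian Matrices}
For $\K\in\{\R,\mathbb C\}$ and $q\ge0$, let $\M^{\K}_{q+1}(G)$ be the largest nullity of a Hermitian matrix over $\K$ with graph $G$ and exactly $q$ negative eigenvalues.
Requiring the SAP, with $\Omega$ Hermitian over $\K$, gives the parameter $\nu^{\K}_{q+1}$ of \cite{CdV98}.
\begin{thm}\label{thm:hermitian}
For every $q\ge 0$, there is a connected graph $G$ with $\nu^{\K}_{q+1}(G)<\fl{\M^{\K}_{q+1}}(G)$ for both $\K=\R$ and $\K=\mathbb C$.
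\end{thm}

\begin{remark}
We have not tried to optimize the size of the graphs or the constant $c$.
For $\mu$ we only prove a gap of at least one, and we do not know whether $\fl{\M_\mu}-\mu$ is unbounded.
\end{remark}

We now turn to the proofs.

\section{Technical Results}
\subsection{Lifting Stable Matrices}
\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $V$ and $V'$ be the vertex sets of $G$ and $G'$.
Choose disjoint sets $V_v\subseteq V'$ for $v\in V$, each inducing a connected subgraph, and for each edge $uv$ of $G$ choose an edge $e_{uv}$ of $G'$ between $V_u$ and $V_v$.
Choose a root in each $V_v$, and let $R=V'\setminus\bigcup_v V_v$.

Let $L\in\Sym(V')$ be the direct sum of the Laplacians of the graphs $G'[V_v]$ and the identity matrix on $R$.
Let $C$ be the adjacency matrix of those edges of $G'$ which are neither inside some $V_v$ nor among the $e_{uv}$.
For $N\in\cS(G)$, let $\tilde N\in\Sym(V')$ have diagonal entry $N_{vv}$ at the root of $V_v$, entry $N_{uv}$ on $e_{uv}$, and zeros elsewhere.
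For $\varepsilon>0$,
\[
N'_\varepsilon=\varepsilon^{-1}L+\tilde N-\varepsilon C
\]
lies in $\cS(G')$, and it has nonpositive off-diagonal entries if $N$ does.

Let $\Pi:\R^V\to\R^{V'}$ send $x$ to the vector which equals $x_v$ on $V_v$ and $0$ on $R$.
Then $\Pi\tp\tilde N\Pi=N$.
Since each $V_v$ is connected, the image of $\Pi$ is the kernel of the PSD matrix $L$.
Extend the columns of $\Pi$ to a basis of $\R^{V'}$.
In this basis, the quadratic form $N'_\varepsilon$ has matrix
\[
\begin{pmatrix}N+O(\varepsilon)&O(1)\\O(1)&\varepsilon^{-1}L_0+O(1)\end{pmatrix},
\]
where $L_0$ is positive definite and the estimates are uniform for bounded $N$.
For small $\varepsilon$, the lower right block is positive definite, and its Schur complement $N_\varepsilon=N+O(\varepsilon)$ depends continuously on $N$.
So $N'_\varepsilon$ and $N_\varepsilon$ have the same nullity and the same number of negative eigenvalues.

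Take a compact neighborhood $\mathcal U$ of $A$ in $\cS(G)$ on which the signs of the off-diagonal entries and the inertia of $N[W]$ are constant.
For small $\varepsilon$ and all $N\in\mathcal U$, the matrix $N_\varepsilon[W]$ has the inertia of $A[W]$, and $N_\varepsilon/W$ is uniformly close to $N/W$.
By stability, $N_\varepsilon/W=0$ for some $N\in\mathcal U$.
We take $A'=N'_\varepsilon$.
\end{proof}

\subsection{A Criterion for Zeros}
We will verify stability with a standard consequence of Brouwer's fixed point theorem.
\begin{lemma}\label{lem:brouwer}
For $h=1,2$, let $\mathcal B_h$ be a closed ball about $0$ in a Euclidean space $\mathcal E_h$, and let $\phi_h:\mathcal B_1\times\mathcal B_2\to\mathcal E_h$ be continuous.
If $\langle\phi_h(x),x_h\rangle>0$ whenever $x_h\in\partial\mathcal B_h$, then $\phi_1$ and $\phi_2$ have a common zero.
\end{lemma}
\begin{proof}
Let $\pi_h$ be the nearest point projection onto $\mathcal B_h$, and let $x$ be a fixed point of $x\mapsto(\pi_h(x_h-\phi_h(x)))_{h=1,2}$.
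If $\phi_h(x)\ne0$, then $x_h\in\partial\mathcal B_h$ and $\phi_h(x)$ is a negative multiple of $x_h$, contrary to the hypothesis.
\end{proof}

\section{Networks}
\begin{definition}[Network]
A \textbf{network} consists of a finite set $T$ of \textbf{terminals}, a list $S$ of subsets of $T$ called \textbf{hubs}, and a set of unordered pairs of distinct terminals, which are said to be \textbf{tied}.

A \textbf{weighting} of order $r$ consists of real $r\times r$ matrices $Q$, $D_s$ for $s\in S$, and $U_{is}$ for $i\in s$, where $Q$ and the $D_s$ are symmetric and invertible.
The \textbf{value} of an ordered pair of terminals is
\[
\val(i,j)=\sum_{s\ni i,j}\tau_s(i,j),\qquad\text{where}\quad \tau_s(i,j)=U_{is}D_s^{-1}U_{js}\tp Q^{-1}.
\]
A tie $\{i,j\}$ is \textbf{satisfied} if $\val(i,j)=I$.
\end{definition}
Write $X^\dagger=QX\tp Q^{-1}$.
Then $\tau_s(j,i)=\tau_s(i,j)^\dagger$, so being satisfied does not depend on the order of the pair.
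If $\tau_s(e,f)=I$, then $D_s^{-1}U_{fs}\tp Q^{-1}$ is the inverse of $U_{es}$, and therefore
\begin{equation}\label{eq:mult}
\tau_s(i,j)=\tau_s(i,f)\,\tau_s(e,j)\qquad\text{for all }i,j\in s.
\end{equation}

\subsection{Gates}
We start from the network with two terminals $a,b$, one hub $s_0=\{a,b\}$ and no ties.
We call $(a,b)$ the output of $s_0$.
We then add hubs one at a time.
At each stage, a pair is \textbf{unlinked} if no hub contains it.
It is \textbf{open} if it is untied, lies in some hub, and is (up to order) an output of every hub containing it.

\begin{definition}[Gate]
Choose distinct terminals $e,f,i$ and a set $J$ of one or two further terminals; any of these may be newly created.
A \textbf{gate} appends the hub $s=\{e,f,i\}\cup J$, whose pairs are of four kinds:
\begin{enumerate}
\item the \textbf{center} $(e,f)$;
\item the \textbf{inputs} $(i,f)$ and $(e,j)$ for $j\in J$;
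\item the \textbf{outputs} $(i,j)$ for $j\in J$;
\item the \textbf{side pairs}, which are $\{e,i\}$ and the pairs inside $\{f\}\cup J$.
\end{enumerate}
The gate ties its center and its inputs.
We require that beforehand $(i,f)$ was open, the other inputs and the outputs were open or unlinked, and the center and the side pairs were unlinked.
\end{definition}
The requirement has two consequences which we use throughout.
A center or a side pair lies in exactly one hub, and a pair tied by a gate lies in no later hub.

Suppose that a weighting satisfies the ties of the gate $s$, and let $\val^-$ denote the sum over the hubs before $s$.
Then $\tau_s(e,f)=I$, and $\tau_s=I-\val^-$ on the inputs.
By \eqref{eq:mult}, the gate increases the value of its output $(i,j)$ by
\begin{equation}\label{eq:gate}
\tau_s(i,j)=\bigl(I-\val^-(i,f)\bigr)\bigl(I-\val^-(e,j)\bigr).
\end{equation}

\subsection{Computing a Cube}
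\begin{lemma}\label{lem:cube}
There is a finite sequence of gates, ending with an open pair $(o,o')$, such that every weighting which satisfies the ties of all the gates has
\[
\val(o,o')=I+ZZ^\dagger Z,\qquad\text{where}\quad Z=2\tau_{s_0}(a,b)-I.
\]
If moreover $r=1$ and $Z=0$, then at every stage every open pair has value in $[\frac18,\frac78]$, except for $\{o,o'\}$ after the last gate.
\end{lemma}
\begin{proof}
Values at a given stage refer to the hubs built so far.
Suppose that $(i,f)$ is open with value $X$.
By \eqref{eq:gate}, a gate in which $e$ is new adds $I-X$ to the value of $(i,j)$ for each $j\in J$.
We call this \emph{sliding $f$ to $J$}.
Applying it to the reversed pair, we can also slide $i$ to $j$, which adds $I-X$ to the value of $(j,f)$.

We maintain a collection of open ordered pairs, called \emph{registers}, such that no hub meets two of them.
Initially $(a,b)$ is the only register.
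Each of the following operations replaces the registers it uses by those it produces.
\begin{enumerate}
\item \emph{Adjoint.} Reversing a register changes its value from $X$ to $X^\dagger$.
\item \emph{Complement.} Sliding one end of a register to a new terminal changes its value from $X$ to $I-X$.
\item \emph{Product.} Given registers with values $X_1,X_2$, complement both, and call the results $(i,f)$ and $(e,j)$. The gate on $\{e,f,i,j\}$ gives the register $(i,j)$ with value $X_1X_2$.
\item \emph{Sum.} Let $(i,f)$ and $(i',f')$ have values $X_1,X_2$. Slide $f$ to $f'$, so that $(i,f')$ has value $I-X_1$. In this pair, slide $i$ to $i'$. The register $(i',f')$ now has value $X_1+X_2$.
\item \emph{Copy.} Let $(i,f)$ have value $X$, and slide $f$ to two new terminals $j_1,j_2$. For $h=1,2$, in the pair $(i,j_h)$ slide $i$ to a new terminal $i_h$, and in $(i_h,j_h)$ slide $j_h$ to a new terminal $l_h$. The pairs $(i_h,l_h)$ have value $I-X$, and no hub meets both. Complementing them gives two registers with value $X$.
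\end{enumerate}
In each of these gates, the center and the side pairs either contain a new terminal, or join two different registers and have not yet been put in a hub.
So the gates are allowed.
An operation only involves new terminals and those of the registers it uses, so afterwards it is still true that no hub meets two registers.

Put $X=\tau_{s_0}(a,b)$ and $Y=I-X$, so that $Z=X-Y$.
Expanding $(X+Y)(X+Y)^\dagger(X+Y)+(X-Y)(X-Y)^\dagger(X-Y)$ gives
\[
I+ZZ^\dagger Z=2\bigl(XX^\dagger X+XY^\dagger Y+YX^\dagger Y+YY^\dagger X\bigr).
\]
Make 24 copies of $X$, form each of the four words twice, and add the eight results.
When $X=\frac12$, every value which occurs before the final one is a multiple of $\frac18$ strictly between $0$ and $1$.
\end{proof}

We finish the network by tying $\{o,o'\}$, adding a new \textbf{private} terminal $p_s$ to each hub $s$, and adding one or more \textbf{isolated} terminals, which lie in no hub.
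Terminals which are not private are called \textbf{ordinary}.
This network is fixed from now on, and we put $k=|T|$ and $\ell=|S|+1$.
By choosing the number of isolated terminals, we can give $k$ any sufficiently large value.

\subsection{A Positive Solution}
\begin{lemma}\label{lem:positive}
There are numbers $u_{is}>0$, for $i\in s$, such that $v(i,j)=\sum_{s\ni i,j}u_{is}u_{js}$ equals $1$ on tied pairs, and is less than $1$ on all other pairs of distinct terminals.
\end{lemma}
\begin{proof}
We construct a weighting of order $1$ with $Q=D_s=1$.
Put $u_{as_0}=1$ and $u_{bs_0}=\frac12$, and let $\beta=\sqrt{9/10}$.
For each gate $s$ in order, let $x=1-\val^-(i,f)$ and $y_j=1-\val^-(e,j)$, and put
\[
u_{es}=1/\beta,\qquad u_{fs}=\beta,\qquad u_{is}=x/\beta,\qquad u_{js}=\beta y_j\quad(j\in J).
\]
This satisfies the ties of every gate.
By Lemma \ref{lem:cube}, it also satisfies $\{o,o'\}$, we always have $0<x\le\frac78$ and $0<y_j\le1$, and any remaining open pair has value less than $1$.
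A side pair has value $x/\beta^2\le\frac{35}{36}$, or value at most $\beta^2$.
Finally, give each private terminal weight $\frac12$.
All weights are less than $2$, so the pairs containing a private terminal have value less than $1$.
\end{proof}

\section{Graphs with Stable Matrices}
\begin{definition}[The Graphs $G_r$]
The graph $G_1$ has vertex set $T\sqcup W$, where $W=S\sqcup\{*\}$.
Two terminals are adjacent unless they are tied, each hub is adjacent to its members, and $*$ is adjacent to every terminal.
There are no edges inside $W$.

To obtain $G_r$, replace each vertex $v$ by a clique on $\{v\}\times[r]$.
Replace the edges $sp_s$, and the edges from $*$ to ordinary terminals, by the perfect matchings which join equal second coordinates.
Replace all other edges by complete bipartite graphs.
\end{definition}
The graph $G_r$ is connected and has $(k+\ell)r$ vertices.
We divide matrices on $G_r$ into $r\times r$ blocks indexed by $T\sqcup W$, and write
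\[
A=\begin{pmatrix}B&U\\U\tp&D\end{pmatrix}.
\]
If the blocks of $A$ vanish on the non-edges of $G_1$, then $D$ is block diagonal, $U_{is}=0$ for $i\notin s$, and $B_{ij}=0$ on tied pairs.
If also $D$ is invertible, then $Q=-D_*^{-1}$ and the blocks $D_s,U_{is}$ form a weighting, and
\begin{equation}\label{eq:schur}
(UD^{-1}U\tp)_{ij}=(\val(i,j)-I)\,Q\qquad\text{whenever }U_{i*}=U_{j*}=I.
\end{equation}

\subsection{Two Matrices of Large Nullity}
We define matrices $A^-$ and $A^+$ for $r=1$.
In both, $U_{i*}=1$ for all $i\in T$, $D_s=1$ for all $s\in S$, and $B=UD^{-1}U\tp$.
Both therefore have nullity $k$, and as many negative eigenvalues as $D$.

For $A^-$, take $D_*=-1$ and $U_{is}=u_{is}$.
Then $B_{ij}=v(i,j)-1$, so $A^-\in\cS(G_1)$ by Lemma \ref{lem:positive}.
Let $P^-$ be the diagonal matrix which is $1$ on $T$ and $-1$ on $W$.
The matrix
\[
A_\mu=P^-A^-P^-\in\cS(G_1)
\]
has nonpositive off-diagonal entries, one negative eigenvalue and nullity $k$.

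For $A^+$, take $D_*=1$ and $U_{is}=\pm u_{is}$.
The sign is negative for $b$ in $s_0$ and for the terminals $\{f\}\cup J$ in each gate, and positive otherwise.
Here $Q=-1$, so $\tau_s(i,j)=u_{is}u_{js}$ on centers, inputs and outputs.
Hence $B_{ij}=0$ on tied pairs, while $B_{ij}\ge1-v(i,j)>0$ on the other pairs.
So $A^+\in\cS(G_1)$ is PSD, with positive diagonal.

Let $\Gamma$ be the $r\times r$ matrix $I+\mathbf1\mathbf1\tp$.
For an integer $m\neq0$, the matrix $\Gamma^m=I+\frac{(1+r)^m-1}{r}\mathbf1\mathbf1\tp$ has no zero entries.
Give the ordinary terminals, the vertex $*$, the hubs and the private terminals heights $h=1,-1,2,-2$, respectively.
Let $P^+$ be block diagonal with blocks $\Gamma^{h(v)}$, and put
\[
A_r=P^+(A^+\otimes I_r)P^+.
\]
The $(u,v)$ block of $A_r$ is $A^+_{uv}\Gamma^{h(u)+h(v)}$.
The edges of $G_1$ with $h(u)+h(v)=0$ are exactly those which we replaced by matchings.
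So $A_r\in\cS(G_r)$, and it is PSD of nullity $kr$.

\subsection{Stability}
\begin{thm}\label{thm:stable}
The matrices $A_\mu\in\cS(G_1)$ and $A_r\in\cS(G_r)$ are stable.
\end{thm}
\begin{proof}
Let $(A,P)$ be $(A^-,P^-)$ with $r=1$, or $(A^+\otimes I_r,P^+)$, and let $F$ be the Schur complement with respect to $W\times[r]$.
Let $\mathcal A$ be the affine space of symmetric matrices obtained from $A$ by changing the blocks $U_{is}$, for ordinary $i\in s$, and the blocks $B_{ij}$, for $i=j$ or $\{i,j\}$ untied.
The graph $G_r$ prescribes no zeros in these blocks, so $N\mapsto PNP$ sends a neighborhood of $A$ in $\mathcal A$ into $\cS(G_r)$.
Also, $F(PNP)$ is the image of $F(N)$ under a fixed linear isomorphism.
It therefore suffices to verify Definition \ref{def:stable} for neighborhoods of $A$ in $\mathcal A$.

Write the target of $F$ as $\mathcal E\oplus\R^{r\times r}$, where the second summand is the $(o,o')$ block and $\mathcal E$ consists of the blocks away from the pair $\{o,o'\}$.
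By \eqref{eq:schur}, the block of $F$ on a tied pair is $(I-\val(i,j))Q$, and here $Q=\pm I$.
For small $(E,Z)\in\mathcal E\oplus\R^{r\times r}$, we define $\sigma(E,Z)\in\mathcal A$ in three steps.
\begin{enumerate}
\item Keep $U_{as_0}$, and choose $U_{bs_0}$ so that $\tau_{s_0}(a,b)=(I+Z)/2$.
\item For each gate $s$ in order, keep $U_{es}$. Choose $U_{fs}$ so that $F$ agrees with $E$ on the center. Then choose $U_{is}$ and the $U_{js}$ so that $F$ agrees with $E$ on the inputs.
\item Choose the free blocks of $B$ so that $F$ agrees with $E$ on the diagonal blocks and the untied pairs.
\end{enumerate}
Each choice solves a linear equation with an invertible coefficient, and does not disturb the earlier equations.
So $\sigma$ is continuous, $\sigma(0,0)=A$, and
\[
F(\sigma(E,Z))=(E,\,-\psi(E,Z)Q)
\]
for a continuous map $\psi$.
By Lemma \ref{lem:cube}, $\psi(0,Z)=ZZ\tp Z$, and so
\[
\langle\psi(0,Z),Z\rangle=\|Z\tp Z\|^2>0\qquad\text{for }Z\ne0.
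\]

Given a neighborhood $\mathcal U$ of $A$, choose a small ball $\mathcal B_2\subseteq\R^{r\times r}$, and then a small ball $\mathcal B_1\subseteq\mathcal E$, so that $\sigma(\mathcal B_1\times\mathcal B_2)\subseteq\mathcal U$ and $\langle\psi(E,Z),Z\rangle>0$ on $\mathcal B_1\times\partial\mathcal B_2$.
The map $(E,\psi(E,Z))$ satisfies the hypothesis of Lemma \ref{lem:brouwer}.
By compactness, so does every continuous map which is uniformly close to it.
Hence $\tilde F\circ\sigma$ has a zero whenever $\tilde F$ is close enough to $F$.
\end{proof}

\section{Failure of the Strong Arnold Property}
We now consider all matrices in $\cS(G_r)$, with no assumption on signs or inertia.
\begin{lemma}\label{lem:rank}
Every $A\in\cS(G_r)$ satisfies $\rank A\ge\ell r+\dim\ker D$.
In particular, $\M(G_r)\le kr$.
\end{lemma}
\begin{proof}
The block rows of $U$ indexed by one isolated terminal and by the private terminals form a block triangular matrix.
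Its diagonal blocks come from matchings, so they are invertible, and $U$ has independent columns.
Let $z=\dim\ker D$, and change basis so that $D=D_1\oplus0_z$ and $U=(U_1\ \ U_0)$.
Eliminating $D_1$ gives
\[
\rank A=\ell r-z+\rank\begin{pmatrix}B-U_1D_1^{-1}U_1\tp&U_0\\U_0\tp&0\end{pmatrix}\ge\ell r-z+2z.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:nosap}
There is $c>0$, depending only on the network, such that $\xi(G_r)<(k-c)r$ for all $r\ge1$.
\end{thm}
\begin{proof}
Let $A\in\cS(G_r)$ have nullity $kr-t$, where $t\ge0$ by Lemma \ref{lem:rank}.
We write $O(t)$ for a quantity bounded by $t$ times a constant depending only on the network; in particular, it is zero when $t=0$.

Let $\mathcal X$ be the space of symmetric matrices whose $(u,v)$ block vanishes whenever $u=v$ or $uv$ is an edge of $G_1$.
To show that $A$ fails the SAP, it is enough to find a nonzero $\Omega\in\mathcal X$ with $A\Omega=0$.
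The existence of such an $\Omega$ is preserved by block diagonal congruence.
For ordinary $i$, the block $U_{i*}$ is invertible, so after a congruence on the terminal blocks we may assume that $U_{i*}=I$.
The blocks of $A$ still vanish on the non-edges of $G_1$.

\textbf{Step 1: An approximate solution.}
We have $\rank A=\ell r+t$, so $\dim\ker D\le t$ by Lemma \ref{lem:rank}.
Choose an invertible, symmetric, block diagonal $D'$ with $\rank(D'-D)\le t$.
Replacing $D$ by $D'$ in $A$ gives a matrix of rank at most $\ell r+2t$, and so
\[
\rank\bigl(B-UD'^{-1}U\tp\bigr)\le2t.
\]
By \eqref{eq:schur}, the weighting given by $U$ and $D'$ has $\rank(\val(i,j)-I)\le2t$ on every tied pair.

\textbf{Step 2: Correcting the gates.}
We treat the gates in order.
When we reach the gate $s$, the earlier changes have total rank $O(t)$, so its ties hold up to errors of rank $O(t)$.
Since $\val(e,f)=\tau_s(e,f)$, the block $U_{es}$ has nullity $O(t)$, and a change of rank $O(t)$ makes it invertible.
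Solve the tie on the center exactly for $U_{fs}$, which becomes invertible.
Then solve the ties on the inputs exactly for $U_{is}$ and the $U_{js}$.
Each of these changes is an error of rank $O(t)$ multiplied by invertible matrices, and none affects the ties of earlier gates.

Call the result $U'$.
It satisfies the ties of all the gates, and it satisfies $\{o,o'\}$ up to rank $O(t)$.
By Lemma \ref{lem:cube}, the associated matrix $Z$ has $\rank(ZZ^\dagger Z)=O(t)$.
The nullity of a product is at most the sum of the nullities of its factors, so
\begin{equation}\label{eq:w}
w:=\dim\ker Z\ge\frac{r-O(t)}3.
\end{equation}
Moreover, $\rank(A-A')=O(t)$, where
\[
A'=\begin{pmatrix}U'D'^{-1}(U')\tp&U'\\(U')\tp&D'\end{pmatrix}.
\]

\textbf{Step 3: Counting.}
We use the following lemma, which is proved below.
\begin{lemma}\label{lem:stress}
The space $\{\Omega\in\mathcal X:A'\Omega=0\}$ has dimension at least $w^2$.
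\end{lemma}
On this space, $A\Omega=0$ is equivalent to $(A-A')\Omega=0$, which amounts to at most $(k+\ell)r\cdot\rank(A-A')=r\cdot O(t)$ linear conditions.
By \eqref{eq:w}, there is $c>0$ such that $w^2$ exceeds this number whenever $0\le t\le cr$.
For these $t$, the matrix $A$ fails the SAP.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stress}]
Keep $D'$ fixed, and let $U$ range over the linear space $\mathcal L$ of block matrices with $U_{is}=0$ for $i\notin s$.
Choose an order for each tied pair, and let $\Phi(U)$ be the list of blocks $(UD'^{-1}U\tp)_{ij}$ on the tied pairs.
Write $\Phi=(\Phi_0,\Phi_1)$, where $\Phi_1$ is the $(o,o')$ block and $\Phi_0$ consists of the ties of the gates.
We first show that the derivative $d\Phi$ at $U'$ has cokernel of dimension at least $w^2$.

With respect to the blocks $U_{fs},U_{is},U_{js}$, in the order used in Step 2, the derivative $d\Phi_0$ at $U'$ is block triangular with invertible diagonal blocks.
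So near $U'$, the set $\mathcal N=\Phi_0^{-1}(0)$ is a manifold, and its tangent space at $U'$ is $\ker d\Phi_0$.
For $U\in\mathcal N$ near $U'$, the blocks $U_{i*}^{-1}U_{is}$, for ordinary $i$, satisfy the ties of all the gates by \eqref{eq:schur}.
Lemma \ref{lem:cube} then gives
\[
\Phi_1(U)=U_{o*}\,Z(U)Z(U)^\dagger Z(U)\,Q\,U_{o'*}\tp\qquad\text{on }\mathcal N,
\]
where $Z(U)$ is smooth and $Z(U')=Z$.

Take $x\in\ker Z\tp$ and $y\in\ker(ZQ)$.
Both $x\tp U_{o*}Z(U)$ and $Z(U)QU_{o'*}\tp y$ vanish at $U'$, so $x\tp\Phi_1y$ vanishes there to second order along $\mathcal N$.
The functional $x\tp(d\Phi_1)y$ thus vanishes on $\ker d\Phi_0$, so it is a linear combination of the components of $d\Phi_0$.
This gives a linear dependence among the components of $d\Phi$, whose coefficient on $d\Phi_1$ is $xy\tp$.
These coefficients span a space of dimension $w^2$, which proves the claim about the cokernel.

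We can write any such dependence as a symmetric matrix $\Psi$ on $T\times[r]$, supported on the blocks of the tied pairs, such that $U\mapsto\tr(\Psi UD'^{-1}U\tp)$ has derivative zero at $U'$ along $\mathcal L$.
Put $K=U'D'^{-1}\in\mathcal L$.
The derivative in the direction $\Delta\in\mathcal L$ is $2\langle\Psi K,\Delta\rangle$, so $(\Psi K)_{iv}=0$ whenever $i\in T$ and $v\in W$ are adjacent in $G_1$.
Define
\[
\Omega=\begin{pmatrix}I\\-K\tp\end{pmatrix}\Psi\begin{pmatrix}I&-K\end{pmatrix}
=\begin{pmatrix}\Psi&-\Psi K\\-K\tp\Psi&K\tp\Psi K\end{pmatrix}.
\]
For $v\in W$, every term of $(K\tp\Psi K)_{vv}=\sum_iK_{iv}\tp(\Psi K)_{iv}$ has a zero factor.
There are no edges inside $W$, so $\Omega\in\mathcal X$.
The matrix $A'$ annihilates the left factor of $\Omega$, so $A'\Omega=0$.
Finally, the linear map $\Psi\mapsto\Omega$ is injective.
\end{proof}

\section{Separating the Parameters from Their Floors}
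\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gap}]
By Theorem \ref{thm:stable}, we can apply Theorem \ref{thm:lift} to $A_\mu$ and $A_r$.
This gives
\[
\fl{\M_\mu}(G_1)\ge k\qquad\text{and}\qquad\fl{\M}(G_r)\ge\fl{\M_+}(G_r)\ge kr.
\]
These are equalities by Lemma \ref{lem:rank}.
Theorem \ref{thm:nosap} gives $\xi(G_r)<(k-c)r$, which proves Theorem \ref{thm:gap}.
Taking $G=G_1$, with a suitable number of isolated terminals, proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hermitian}]
Append $q$ empty hubs to the network before adding the private terminals, and let $G=G_1$.
In the definition of $A^+$, take $D_s=-1$ for these hubs.
Each of them contains only its private terminal, so it contributes to no off-diagonal entry of $B$.
We obtain a matrix in $\cS(G)$ with nullity $k$ and exactly $q$ negative eigenvalues.
The new hubs affect no tie, so the proofs of Theorem \ref{thm:stable}, Lemma \ref{lem:rank} and Theorem \ref{thm:nosap} apply unchanged.
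Together with Theorem \ref{thm:lift}, they give $\nu^{\R}_{q+1}(G)<k\le\fl{\M^{\R}_{q+1}}(G)$.

Over $\mathbb C$, use the same graph and the same matrix.
Throughout the proofs, replace symmetric matrices by Hermitian ones, transposes by conjugate transposes, and the inner product by its real part, and take derivatives over $\R$.
The identities \eqref{eq:mult}, \eqref{eq:gate} and \eqref{eq:schur} remain valid, and each equation which we solved for a block is still an invertible real linear equation.
In Theorem \ref{thm:stable} we get $\psi(0,Z)=|Z|^2Z$ on $\mathbb C$, so Lemma \ref{lem:brouwer} applies.
In Theorem \ref{thm:nosap} we only need $r=1$ and $t=0$.
There $|Z|^2Z=0$ forces $Z=0$, so $d\Phi_1$ vanishes on $\ker d\Phi_0$, and the construction in Lemma \ref{lem:stress} gives a nonzero Hermitian $\Omega$.
Hence $\nu^{\mathbb C}_{q+1}(G)<k\le\fl{\M^{\mathbb C}_{q+1}}(G)$.
\end{proof}

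\end{document}
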